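\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hp}{\mathbb H^+}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{\mathrm I}

\begin{document}

\title[Green function in a half space]
{A short proof of the Green function asymptotics for an asymptotically
stable random walk in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(x,y)$ be the Green function of an asymptotically stable random walk
killed on leaving a half space. Denisov and Wachtel found an upper bound for
$G$ and its asymptotics near the boundary by studying the killed transition
probabilities in three zones of deviations. We give a short proof of their
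theorem in which these probabilities are never estimated. It rests on an
exact identity, which expresses $(y-x)G(x,y)$ through the ladder renewal
measures and the harmonic renewal measure of the unrestricted walk. The proof
also identifies the constant in the asymptotics.
\end{abstract}

\keywords{Random walk, Green function, half space, Baxter--Spitzer identity,
harmonic renewal measure}
\subjclass{Primary 60G50; Secondary 60J45, 60K05}
\maketitle

\section{Introduction, main result and discussion}

\subsection{Notation and assumptions}
Let $S(n)=X(1)+\dots+X(n)$, $S(0)=0$, be a random walk in $\R^d$, $d\ge1$,
whose steps are independent and distributed as $X=(X_1,\dots,X_d)$. Put
$\hp=\{z\in\R^d:z_1>0\}$, $\Delta=[0,1)^d$, and
\[
\tau_x=\min\{n\ge1:x_1+S_1(n)\le0\},\qquad \tau=\tau_0,\qquad
\tau^+=\min\{n\ge1:S_1(n)>0\}.
\]
The subject of this note is the Green function of the killed walk,
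\[
G(x,y)=\sum_{n=0}^\infty p_n(x,y),\qquad
p_n(x,y)=\pr(x+S(n)\in y+\Delta,\ \tau_x>n).
\]

We assume throughout that $S_1(n)$ oscillates and that
\begin{equation}\label{eq:stable}
\frac{S(n)}{c_n}\stackrel{d}{\to}\zeta,
\end{equation}
where $\zeta$ is stable of index $\alpha\in(0,2]$ and has a density $g$. Then
$g$ is bounded and uniformly continuous, and $c_n$ varies regularly with index
$1/\alpha$. We also assume that, for some function $\phi$ which varies
regularly with index $-\alpha$,
\begin{equation}\label{eq:local}
\pr(X\in z+\Delta)\le\frac{\phi(|z|)}{|z|^d}\quad(z\ne0),
\qquad \sup_{n}n\phi(c_n)<\infty .
\end{equation}
Denisov and Wachtel~\cite{DW} take $\alpha<2$ and, instead of the second
condition in~\eqref{eq:local}, require
$a_1\phi(t)\le\pr(|X|>t)\le a_2\phi(t)$. Their assumptions imply ours, because
$n\pr(|X|>c_n)$ is bounded under~\eqref{eq:stable}.

The asymptotics are stated in two cases. In the \emph{lattice case} the support
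of $X$ generates the group $\Z^d$, the points $x,y$ belong to $\Z^d$, and $m$
denotes the counting measure on $\Z^d$. In the \emph{non-lattice case}
$|\e e^{it\cdot X}|<1$ for all $t\neq0$, and $m$ denotes the Lebesgue measure.

Let $\chi_k^+$ and $\chi_k^-$, $k\ge1$, be independent copies of the ladder
heights $S_1(\tau^+)$ and $-S_1(\tau)$ respectively. For $u>0$ define
\[
H(u)=1+\sum_{k=1}^\infty\pr(\chi_1^++\dots+\chi_k^+<u),\qquad
V(u)=1+\sum_{k=1}^\infty\pr(\chi_1^-+\dots+\chi_k^-<u),
\]
and
\[
\overline H(u)=\int_\Delta H(u+v_1)\,m(dv)=
\begin{cases}
H(u)&\text{in the lattice case},\\
\int_u^{u+1}H(t)\,dt&\text{in the non-lattice case}.
\end{cases}
\]
Since a renewal function is subadditive and $H\ge1$,
\begin{equation}\label{eq:subadd}
H(u+1)\le(1+H(1))H(u),\qquad u>0.
\end{equation}
Finally, set
\[
\kappa(v)=\alpha\int_0^\infty g(tv)\,t^{d-1}\,dt,\qquad v\ne0.
\]
This function is finite and continuous, see Lemma~\ref{lem:nu}. Constants
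denoted by $C,C_1,C_2$ depend only on the walk and on $c_n$ and $\phi$; the
value of $C$ may change from line to line.

\subsection{Main result}
The following is Theorem~5 of~\cite{DW}, with the constant made explicit.

\begin{theorem}\label{thm:main}
Assume that \eqref{eq:stable} and \eqref{eq:local} hold.
\begin{enumerate}
\item For all $x,y\in\hp$,
\begin{equation}\label{eq:upper}
G(x,y)\le C\,\frac{V(x_1)H(y_1)}{(1+|x-y|)^d}.
\end{equation}
\item In the lattice and in the non-lattice case, if $x,y\in\hp$ are such that
$|x-y|\to\infty$ and $x_1+y_1=o(|x-y|)$, then
\begin{equation}\label{eq:asymp}
G(x,y)=\frac{V(x_1)\overline H(y_1)}{|x-y|^d}
\left(\kappa\Big(\frac{y-x}{|y-x|}\Big)+o(1)\right).
\end{equation}
In particular, if $\zeta$ is isotropic, then
\[
G(x,y)\sim\frac{\alpha\,\Gamma(d/2)}{2\pi^{d/2}}\,
\frac{V(x_1)\overline H(y_1)}{|x-y|^d}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
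The first coordinate of $(y-x)/|y-x|$ tends to zero in~\eqref{eq:asymp}.
Replacing it by zero, as continuity of $\kappa$ allows, gives the expression
in~\cite{DW}, with the unspecified constant there equal to $\alpha$. Relation
\eqref{eq:asymp} is an asymptotic equivalence on every compact set of
directions on which $\kappa>0$, hence in all directions if $g(0)>0$. For
$\alpha<1$ the function $\kappa$ may vanish in some directions, and there the
sign $\sim$ of~\cite{DW} has to be read as in~\eqref{eq:asymp}.
\end{remark}

\begin{remark}
In~\cite{DW} the function $V$ is defined with non-strict inequalities, so it is
$V(u+)$ in our notation. Since the walk is killed on the hyperplane
$\{z_1=0\}$ itself, the left-continuous version is the correct one
in~\eqref{eq:asymp}. For instance, for the simple random walk on $\Z^2$ one has
$V(x_1)=4x_1$ and $H(y_1)=y_1$, and \eqref{eq:asymp} agrees with the relation
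$G(x,y)\sim4x_1y_1/(\pi|x-y|^2)$ given by the reflection principle. The two
versions of $V$ coincide if $X_1$ has no atoms, and they are always equivalent
as $x_1\to\infty$. The bound~\eqref{eq:upper} implies the same bound with
$V(x_1+)$.
\end{remark}

\subsection{Earlier work and the method}
For walks with finite variance, the Green function of a half space was studied
by Uchiyama~\cite{U}, and that of a convex cone by Duraj, Raschel, Tarrago and
Wachtel~\cite{DRTW}. Tamura and Tanaka~\cite{TT08} computed the Green function
of a half space for isotropic stable processes. Walks attracted to such
processes and killed on leaving a cone are considered in~\cite{CDPW}.

The proof of Theorem~\ref{thm:main} in~\cite{DW} builds on the one-dimensional
local limit theorems of Vatutin and Wachtel~\cite{VW} and Doney~\cite{Doney}.
It treats $p_n(x,y)$ separately for normal, small and large deviations, each
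time first for $x=0$ and then for a general $x$, and finally sums over $n$.
These results on $p_n(x,y)$, Theorems~1--4 of~\cite{DW}, are of independent
interest. We neither use nor reprove them.

Instead we sum over time at the outset. Let
\begin{gather*}
U^+(\cdot)=\sum_{n=0}^\infty\pr(S(n)\in\cdot\,,\tau>n),\qquad
U^-(\cdot)=\sum_{n=0}^\infty\pr(S(n)\in\cdot\,,\tau^+>n),\\
\nu(\cdot)=\sum_{n=1}^\infty\frac1n\,\pr(S(n)\in\cdot\,).
\end{gather*}
The last measure is the harmonic renewal measure, cf.~\cite{GOT}; it involves
no killing. In the lattice case our main identity reads
\begin{equation}\label{eq:idea}
(y-x)\,G(x,y)=\sum_{a:\,a_1>-x_1}\ \sum_{b:\,b_1<y_1}
U^-(a)\,U^+(b)\,z\,\nu(z),\qquad z=y-x-a-b.
\end{equation}
The weights $U^-(a)U^+(b)$ add up to exactly $V(x_1)H(y_1)$, and the classical
local limit theorem gives $|z|^d\nu(z)=\kappa(z/|z|)+o(1)$. So
\eqref{eq:asymp} says that $a+b$ may be neglected in~\eqref{eq:idea}. Both
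this fact and the upper bound follow from a single inequality,
\eqref{eq:split} below.

Several ingredients are not new. As in~\cite{DW}, we start from the
decomposition of the path at its minimum and from the Baxter--Spitzer identity,
for which see~\cite{TT02} in the multidimensional setting. In~\cite{VW,DW} this
identity is differentiated in the time variable, one factor at a time. We
differentiate it in the space variable, and in both factors at once. For one
factor this is the usual recursion for a compound Poisson law, a classical tool
for finding its tail, see~\cite{EH}. We know of no reference for the two-sided
form~\eqref{eq:idea}. The absorption argument in Lemma~\ref{lem:q} is close in
spirit to the induction over time in~\cite[Section~8]{DW}.

\section{Preliminary estimates for the unrestricted walk}

We first state the classical facts that we need. By Potter's
bounds~\cite[Theorem~1.5.6]{BGT}, there is $u_0\ge1$ such that
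$\phi(v)\le C(v/u)^{-\alpha/2}\phi(u)$ for $v\ge u\ge u_0$. Passing to an
asymptotically equivalent sequence, we may assume that $c_n$ is non-decreasing
and that $c_1\ge u_0$.

Under~\eqref{eq:stable} one has the concentration bound
\begin{equation}\label{eq:conc}
\sup_{z\in\R^d}\pr(S(n)\in z+\Delta)\le Cc_n^{-d},\qquad n\ge1.
\end{equation}
It needs no arithmetic assumption on $X$; it follows, for example, from the
general local limit theorem of Stone~\cite{Stone67}.

For $s\in\R$ put $\Delta_s=\{v\in\Delta:v_1>s\}$. In the non-lattice case,
Stone's theorem~\cite{Stone65} states that
$c_n^d\pr(S(n)\in z+h\Delta)=h^dg(z/c_n)+o(1)$ uniformly in $z$, for every
fixed $h>0$. Squeezing $\Delta_s$ between unions of small cubes, we get
\begin{equation}\label{eq:llt}
c_n^d\,\pr(S(n)\in z+\Delta_s)=m(\Delta_s)\,g(z/c_n)+o(1),\qquad n\to\infty,
\end{equation}
uniformly in $z$ and $s$. For an aperiodic lattice walk and $z\in\Z^d$,
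relation~\eqref{eq:llt} is the lattice local limit theorem~\cite{Rv}. If the
walk has period $\ell$, then $\pr(S(n)=z)$ vanishes unless $n$ lies in a
certain residue class modulo $\ell$, depending on $z$, and on this class
\eqref{eq:llt} holds with $\ell g$ in place of $g$.

The first lemma is a crude local large deviation bound, and its proof is the
only place where \eqref{eq:local} enters. A sharper bound for lattice walks is
due to Berger~\cite{Berger}. The proof combines the standard separation of big
jumps, as in~\cite{Berger}, with an iteration of Hoffmann-J{\o}rgensen
type~\cite{HJ}.

\begin{lemma}\label{lem:lld}
Let $\gamma=\alpha/4$. For all $n\ge1$ and $z\in\R^d$,
\begin{equation}\label{eq:lld}
\pr(S(n)\in z+\Delta)\le Cc_n^{-d}\,(1+|z|/c_n)^{-d-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:conc} we may assume that $t:=|z|/c_n$ exceeds a large constant
$t_0$. Define $\eta\in(0,1)$ by $(1-\eta)(d+\alpha/2)=d+\gamma$, and put
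\[
r=c_nt^{1-\eta}=|z|t^{-\eta},\qquad M_k=\max_{i\le k}|X(i)|.
\]
If $u+\Delta$ contains a point of norm larger than $r$, then
$|u|\ge r/2\ge c_n$. Conditioning on all steps except a big one, and using
\eqref{eq:local} and Potter's bounds, we obtain
\begin{align*}
\pr(S(n)\in z+\Delta,\,M_n>r)
&\le n\sup_{|u|\ge r/2}\frac{\phi(|u|)}{|u|^d}\\
&\le C\,\frac{n\phi(c_n)}{c_n^d}\Big(\frac r{c_n}\Big)^{-d-\alpha/2}
\le Cc_n^{-d}\,t^{-d-\gamma}.
\end{align*}

The event $\{S(n)\in z+\Delta,\,M_n\le r\}$ is empty for $n=1$. For $n\ge2$,
divide the steps into two blocks of length at least $n/3$ each. On this event
the sum over one of the blocks has norm at least $|z|/3$. Conditioning on that
block and applying \eqref{eq:conc} to the other one gives
\begin{equation}\label{eq:halves}
\pr(S(n)\in z+\Delta,\,M_n\le r)
\le Cc_n^{-d}\max_{k\le n}\pr(|S(k)|\ge|z|/3,\,M_k\le r).
\end{equation}
Let $T_0=0$ and $T_j=\min\{i>T_{j-1}:|S(i)-S(T_{j-1})|\ge r\}$. The gaps
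$T_j-T_{j-1}$ are independent and identically distributed. By Etemadi's
maximal inequality and the tightness of $\{S(k)/c_k\}$,
\[
\pr(T_1\le n)\le3\max_{k\le n}\pr(|S(k)|\ge r/3)\le\frac12,
\]
provided that $t_0$ is large enough. As long as the steps are bounded by $r$,
the walk moves by at most $2r$ between two consecutive times $T_j$. Hence the
event on the right of~\eqref{eq:halves} implies that $T_j\le n$ for
$j=\lfloor|z|/(6r)\rfloor=\lfloor t^\eta/6\rfloor$. Its probability is
therefore at most $2^{-j}\le Ct^{-d-\gamma}$.
\end{proof}

We now sum over $n$ in the usual way, cf.~\cite{Williamson}
and~\cite[Section~10]{DW}.

\begin{lemma}\label{lem:nu}
The function $\kappa$ is finite and continuous, and
\begin{equation}\label{eq:nu.upper}
\nu(z+\Delta)\le C(1+|z|)^{-d},\qquad z\in\R^d.
\end{equation}
In the non-lattice case, and in the lattice case for $z\in\Z^d$,
\begin{equation}\label{eq:nu.asymp}
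|z|^d\,\nu(z+\Delta_s)=m(\Delta_s)\,\kappa(z/|z|)+o(1),\qquad|z|\to\infty,
\end{equation}
uniformly in $s\in\R$.
\end{lemma}

\begin{proof}
It follows from \eqref{eq:stable} and \eqref{eq:lld} that
$g(v)\le C(1+|v|)^{-d-\gamma}$. By dominated convergence, $\kappa$ is finite
and continuous.

Let $N=\min\{n:c_n\ge|z|\}$. Then $c_N$ is comparable with $1+|z|$, and
$c_N\sim|z|$ as $|z|\to\infty$. By \eqref{eq:lld} and Potter's bounds for
$c_n$, there is $\beta>0$ such that
\[
c_N^d\,\pr(S(n)\in z+\Delta)
\le C\min\Big\{\Big(\frac{c_N}{c_n}\Big)^d,\Big(\frac{c_n}{c_N}\Big)^\gamma\Big\}
\le C\min\Big\{\frac Nn,\frac nN\Big\}^\beta .
\]
Dividing by $n$ and summing gives \eqref{eq:nu.upper}. The same bound shows
that, for $\delta\in(0,1)$, the terms with $n/N\notin[\delta,1/\delta]$
contribute at most $C\delta^\beta$ to $|z|^d\nu(z+\Delta_s)$.

For the remaining terms $c_n/|z|=(n/N)^{1/\alpha}+o(1)$ uniformly in $n$. Put
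$\theta=z/|z|$. By \eqref{eq:llt}, these terms contribute
\begin{multline*}
m(\Delta_s)\sum_{\delta N\le n\le N/\delta}\frac1n\Big(\frac Nn\Big)^{d/\alpha}
g\Big(\Big(\frac Nn\Big)^{1/\alpha}\theta\Big)+o(1)\\
=m(\Delta_s)\,\alpha\int_{\delta^{1/\alpha}}^{\delta^{-1/\alpha}}
g(t\theta)\,t^{d-1}\,dt+o(1),
\end{multline*}
uniformly in $\theta$ and $s$. For a lattice walk of period $\ell$ the Riemann
sum runs over every $\ell$-th integer and carries the factor $\ell$, so its
limit is the same. Letting $\delta\to0$ gives \eqref{eq:nu.asymp}.
\end{proof}

\section{Baxter--Spitzer identity and a representation for the Green function}

Let $\nu^+$ and $\nu^-$ be the restrictions of $\nu$ to $\{z_1>0\}$ and
$\{z_1\le0\}$. The next lemma is classical. We include its short algebraic
proof, which goes back to Wendel~\cite{Wendel}.

\begin{lemma}\label{lem:BS}
We have
\begin{equation}\label{eq:BS}
U^\pm=\sum_{k=0}^\infty\frac{(\nu^\pm)^{*k}}{k!},
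\end{equation}
and, for $x,y\in\hp$,
\begin{equation}\label{eq:min}
G(x,y)=\iint\ind\{x_1+a_1>0,\ a+b\in y-x+\Delta\}\,U^-(da)\,U^+(db).
\end{equation}
\end{lemma}

\begin{proof}
Let $U_n^\pm$ be the $n$-th term in the definition of $U^\pm$, and let $F$ be
the law of $X$. Cut the path at the last time $k\in[0,n]$ at which $S_1$
attains its minimum over $[0,n]$, and reverse the order of the first $k$ steps.
This shows that the pair $(S(k),S(n)-S(k))$ has the law
$\sum_{j=0}^nU_j^-\otimes U_{n-j}^+$. Since $\tau_x>n$ if and only if
$x_1+S_1(k)>0$, summation over $n$ gives \eqref{eq:min}.

The same decomposition shows that
\[
\sum_{n\ge0}\lambda^nF^{*n}
=\Big(\sum_{n\ge0}\lambda^nU_n^-\Big)*\Big(\sum_{n\ge0}\lambda^nU_n^+\Big)
\]
as formal power series in $\lambda$ whose coefficients are finite signed
measures. Taking logarithms, we get
\[
\sum_{n\ge1}\frac{\lambda^n}nF^{*n}
=\log\sum_{n\ge0}\lambda^nU_n^-+\log\sum_{n\ge0}\lambda^nU_n^+.
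\]
The disjoint sets $\{z_1\le0\}$ and $\{z_1>0\}$ are closed under addition, so
they carry the coefficients of the first and of the second logarithm
respectively. Thus the two logarithms are the restrictions of the left-hand
side to these sets. After exponentiating, all terms are non-negative, and
summing the coefficients gives \eqref{eq:BS}.
\end{proof}

Fix $x,y\in\hp$. By the duality lemma~\cite[Section~XII.2]{Feller},
\begin{equation}\label{eq:duality}
U^-\{a:a_1>-u\}=V(u),\qquad U^+\{b:b_1<u\}=H(u),\qquad u>0.
\end{equation}
We can therefore introduce independent random vectors $A$ and $B$ with
\[
\pr(A\in da)=\frac{\ind\{a_1>-x_1\}\,U^-(da)}{V(x_1)},\qquad
\pr(B\in db)=\frac{\ind\{b_1<y_1+1\}\,U^+(db)}{H(y_1+1)},
\]
and put $W=A+B$. The two conditions in~\eqref{eq:min} imply that $b_1<y_1+1$.
Consequently,
\begin{equation}\label{eq:GW}
G(x,y)=V(x_1)\,H(y_1+1)\,\pr(W\in y-x+\Delta).
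\end{equation}
The following lemma is the key step. In the lattice case, \eqref{eq:identity}
is the identity~\eqref{eq:idea}.

\begin{lemma}\label{lem:key}
For every $w\in\R^d$,
\begin{equation}\label{eq:inequality}
\e[\,|W|;\,W\in w+\Delta]\le\e J(w),\qquad\text{where}\quad
J(w):=\int_{w-W+\Delta}|z|\,\nu(dz).
\end{equation}
For $w=y-x$,
\begin{equation}\label{eq:identity}
\e[W;\,W\in w+\Delta]=\e\int_{w-W+\Delta_{B_1-y_1}}z\,\nu(dz).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(a,b)=\ind\{a_1>-x_1,\ b_1<y_1+1,\ a+b\in w+\Delta\}$. Expand $U^-$ and
$U^+$ by~\eqref{eq:BS}. In the $k$-th term of either series, write the variable
of integration as the sum of its $k$ summands. By symmetry they contribute
equally, and the factor $k$ turns $1/k!$ into $1/(k-1)!$. This gives
\begin{multline}\label{eq:mecke}
\iint(a+b)f(a,b)\,U^-(da)\,U^+(db)\\
=\iint\Big[\int z\,f(a+z,b)\,\nu^-(dz)+\int z\,f(a,b+z)\,\nu^+(dz)\Big]
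U^-(da)\,U^+(db),
\end{multline}
provided that the right-hand side is finite when the weight $z$ is replaced by
$|z|$. With the weights $|a+b|$ and $|z|$, the same computation and the
triangle inequality give \eqref{eq:mecke} with the sign $\le$, without any
proviso.

We have $z_1\le0$ in the first inner integral and $z_1>0$ in the second. Hence
both integrands vanish unless $a_1>-x_1$, $b_1<y_1+1$ and $z\in w-a-b+\Delta$.
Dividing by $V(x_1)H(y_1+1)$, we obtain \eqref{eq:inequality}. By
\eqref{eq:nu.upper}, $J(w)$ is bounded, so the proviso is satisfied.

Now let $w=y-x$. Then the condition $b_1<y_1+1$ in the definition of $f$
follows from the other two and can be dropped. Apart from
$z\in w-a-b+\Delta$, the first inner integral in~\eqref{eq:mecke} requires
$z_1\le0$ and $x_1+a_1+z_1>0$, while the second requires $z_1>0$ and
$x_1+a_1>0$. Together they form one integral with respect to $\nu$ under the
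conditions
\[
x_1+a_1>0,\qquad x_1+a_1+z_1>0.
\]
Write $z=w-a-b+v$ with $v\in\Delta$. Then $x_1+a_1+z_1=y_1+v_1-b_1$, so the
second condition means that $v\in\Delta_{b_1-y_1}$. This set is empty for
$b_1\ge y_1+1$. Dividing by $V(x_1)H(y_1+1)$, we obtain \eqref{eq:identity}.
\end{proof}

\section{Upper bound for the Green function}

Put $q(R)=\sup_{|v|\ge R}\pr(W\in v+\Delta)$. Although $W$ and $q$ depend on
$x$ and $y$, the constants below do not.

\begin{lemma}\label{lem:q}
For every event $D$, every $\varepsilon\in(0,1/2]$ and every $w\ne0$,
\begin{equation}\label{eq:split}
\e[J(w);D]\le C_1\,\varepsilon|w|\,q(|w|/2)+C_1(\varepsilon|w|)^{1-d}\,\pr(D).
\end{equation}
Moreover,
\begin{equation}\label{eq:q}
q(R)\le CR^{-d},\qquad R>0.
\end{equation}
\end{lemma}

\begin{proof}
It follows from \eqref{eq:nu.upper} that, for all $r>0$ and $u\in\R^d$,
\[
\int_{|z|\le r}|z|\,\nu(dz)\le C_1r,\qquad
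\int_{u+\Delta}|z|\,\ind\{|z|>r\}\,\nu(dz)\le C_1r^{1-d}.
\]
Take $r=\varepsilon|w|$. The part of $J(w)$ with $|z|>r$ is at most
$C_1r^{1-d}$. By Fubini's theorem, the expectation of the remaining part is
\[
\int_{|z|\le r}|z|\,\pr(W\in w-z+\Delta)\,\nu(dz)\le C_1r\,q(|w|/2).
\]
This proves \eqref{eq:split}.

If $|w|\ge2\sqrt d$, then $|W|\ge|w|/2$ on the event $\{W\in w+\Delta\}$.
Therefore \eqref{eq:inequality} and \eqref{eq:split}, with $D$ the sure event,
give
\[
\pr(W\in w+\Delta)\le2C_1\varepsilon\,q(|w|/2)+2C_1\varepsilon^{1-d}|w|^{-d}.
\]
Fix $\varepsilon$ so small that $2C_1\varepsilon\le2^{-d-1}$, and take the
supremum over $|w|\ge R$. For $Q(R)=R^dq(R)$ we obtain
\[
Q(R)\le\tfrac12\,Q(R/2)+C_2,\qquad R\ge2\sqrt d.
\]
Since $Q(R)\le(2\sqrt d)^d$ for $R\le2\sqrt d$, induction over dyadic intervals
shows that $Q(R)\le\max\{(2\sqrt d)^d,2C_2\}$ for all $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \textup{(1)}]
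By \eqref{eq:q} and the trivial bound $q\le1$, the probability in~\eqref{eq:GW}
is at most $C(1+|x-y|)^{-d}$. It remains to apply \eqref{eq:subadd}.
\end{proof}

\section{Asymptotics for the Green function near the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \textup{(2)}]
Set
\[
w=y-x,\qquad R=|w|,\qquad\theta=w/R,\qquad L=x_1+y_1+1,\qquad r=\sqrt{LR}.
\]
By assumption $R\to\infty$ and $L/R\to0$, which is possible only for $d\ge2$.
Thus $r\to\infty$, $L=o(r)$ and $r=o(R)$.

The vector $W$ lies in the strip $\{|z_1|\le L\}$. Summing \eqref{eq:q} over
the cubes $j+\Delta$, $j\in\Z^d$, which meet the set
$\{|z_1|\le L,\ |z|>r\}$, we get
\begin{equation}\label{eq:tight}
\pr(|W|>r)\le CL\sum_{k\in\Z^{d-1}}(r+|k|)^{-d}\le C\,\frac Lr\to0.
\end{equation}

Take the scalar product of \eqref{eq:identity} with $\theta$. Since
$W\cdot\theta=R+O(1)$ on the event $\{W\in w+\Delta\}$, we have
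\begin{equation}\label{eq:scalar}
(R+O(1))\,\pr(W\in w+\Delta)=\e K,\qquad
K:=\int_{w-W+\Delta_{B_1-y_1}}(z\cdot\theta)\,\nu(dz).
\end{equation}
Clearly, $|K|\le J(w)$. By \eqref{eq:split} and \eqref{eq:q}, for every
$\varepsilon\in(0,1/2]$,
\[
R^{d-1}\,\e[\,|K|;\,|W|>r]\le C\varepsilon+C\varepsilon^{1-d}\,\pr(|W|>r).
\]
In view of \eqref{eq:tight}, the left-hand side tends to zero.

On the event $\{|W|\le r\}$ we have $z=w+o(R)$ throughout the domain of
integration in~\eqref{eq:scalar}. Hence \eqref{eq:nu.asymp} and the continuity
of $\kappa$ give, uniformly on this event,
\[
R^{d-1}K=\kappa(\theta)\,m(\Delta_{B_1-y_1})+o(1).
\]
Combining these two estimates with \eqref{eq:tight} and \eqref{eq:scalar}, we
conclude that
\[
R^d\,\pr(W\in w+\Delta)=\kappa(\theta)\,\e\,m(\Delta_{B_1-y_1})+o(1).
\]
By Fubini's theorem and \eqref{eq:duality},
\[
\e\,m(\Delta_{B_1-y_1})=\int_\Delta\pr(B_1<y_1+v_1)\,m(dv)
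=\frac{\overline H(y_1)}{H(y_1+1)}.
\]
Substituting this into \eqref{eq:GW}, we arrive at
\[
R^dG(x,y)=V(x_1)\big(\kappa(\theta)\overline H(y_1)+o(H(y_1+1))\big).
\]
This is \eqref{eq:asymp}, because
$H(y_1+1)\le CH(y_1)\le C\overline H(y_1)$ by~\eqref{eq:subadd}.

Finally, the integral of $\kappa$ over the unit sphere equals
$\alpha\int_{\R^d}g(v)\,dv=\alpha$. If $\zeta$ is isotropic, then $\kappa$ is
constant on the sphere, whose area is $2\pi^{d/2}/\Gamma(d/2)$. This gives the
last statement of the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} remains valid for $x_1=0$ if one sets $V(0)=1$. In this
case $G(x,y)=U^+(y-x+\Delta)$. The proof applies with $A=0$, with the condition
on $a$ omitted, and with only the integral with respect to $\nu^+$ present
in~\eqref{eq:mecke}.
\end{remark}

\end{document}
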